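\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{Mahler's inequality with curvature\\ and in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $e^{-\psi}$ be a centered log-concave function on $\R^n$ with
covariance $\Sigma$, and let $\nabla^2\psi\ge A\ge0$. We show that its volume
product exceeds Mahler's bound by at least the factor $(2\pi/e)^{\tr A\Sigma}$,
and by $(\pi/2)^{\tr A\Sigma}$ in the even case. This follows from a form of
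Mahler's inequality in which the dimension does not appear. For every centered
Gaussian measure $\gamma$ and every closed, symmetric, convex neighborhood $K$
of $0$ it reads
$$
\gamma(K)\le\Big(\int e^{d(x,K)^2/2}\,d\gamma(x)\Big)^{-1}
\le\gamma\big(\tfrac{\pi}{2}K\big).
$$
Without symmetry the right hand inequality holds with $2\pi/e$. All constants
are optimal. As a consequence, intrinsic volumes determine the small ball
probabilities of any Gaussian process, essentially up to the factor $\pi/2$
in the radius.
\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a convex body with $0$ in its interior. Its polar is
$$
K^\circ=\{y\ |\ \langle x,y\rangle\le1\text{ for all }x\in K\},
$$
and $|K||K^\circ|$ is its volume product. For a convex function $\psi$ the role
of the polar is played by the Legendre transform
$\psi^*(y)=\sup_x(\langle x,y\rangle-\psi(x))$, and the volume product is
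$$
P(\psi)=\int_{\R^n}e^{-\psi}\int_{\R^n}e^{-\psi^*}.
$$
If $e^{-\psi}$ has its barycenter at $0$, then the functional
Blaschke-Santal\'o inequality \cite{AKM,Le} says that
\begin{equation}\label{santalo}
P(\psi)\le(2\pi)^n .
\end{equation}
Equality holds for Gaussians.
\par
The lower bound is the subject of Mahler's conjectures \cite{Ma1,Ma2}. Bourgain
and Milman \cite{BM} proved that there is $c>0$ such that
\begin{equation}\label{mahler}
|L||L^\circ|\ge\frac{c^k}{k!}
\end{equation}
for all $k\ge1$ and all convex bodies $L\subset\R^k$ with $0$ in the interior.
Kuperberg \cite{Ku} obtained $c=\pi$ for symmetric bodies. This gives $c=\pi/2$
in general, since $|\co[L,-L]|\le2^k|L|$ by \cite{RS}. Dimension three was
settled in \cite{IS,CLXX}. Two recent preprints of OpenAI \cite{O1,O2} prove
the conjectured bounds in all dimensions: $4^k/k!$ for symmetric bodies, and
$(k+1)^{k+1}/(k!)^2$ in general. Note that
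\begin{equation}\label{stirling}
\frac{(k+1)^{k+1}}{k!}=\prod_{j=1}^k\Big(1+\frac1j\Big)^{j+1}\ge e^k .
\end{equation}
Thus (\ref{mahler}) holds with $c=4$ for symmetric bodies and with $c=e$ for
all bodies. By Fradelizi and Meyer \cite{FM}, it follows that
$P(\psi)\ge4^n$ for even $\psi$ and $P(\psi)\ge e^n$ in general.
\par
It has long been understood that curvature works against minimality. Stancu
\cite{St} excluded smooth, positively curved bodies as local minimizers.
Reisner, Sch\"utt and Werner \cite{RSW} showed that one boundary point of
positive generalized Gau{\ss} curvature is enough for this; see also
\cite{HHL}. These arguments are perturbative and do not say how much is gained.
Nakamura and Tsuji \cite{NT} gave explicit lower bounds when both the body and
its polar are well curved.
\par
A second question concerns the role of the dimension. Inequality
(\ref{santalo}) can be written so that $n$ disappears. For the standard
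Gaussian measure $\gamma_n$ and a symmetric convex body $K$ it gives \cite{AKM}
\begin{equation}\label{tau}
\gamma_n(K)\int e^{\dist(x,K)^2/2}\,d\gamma_n(x)\le1 ,
\end{equation}
a sharpening of the concentration inequality in \cite{Mau}. The functional
Mahler inequality bounds the same product from below by $(2/\pi)^n$, which says
nothing as $n\to\infty$. The entropy and transport forms of Mahler's inequality
\cite{Go} contain a corresponding term proportional to $n$.
\par
In this paper we answer both questions by one argument. We show that the factor
$(2/\pi)^n$ can be traded for a dilation of $K$ by $\pi/2$. The resulting
inequality holds in infinite dimensions, and it has a non-symmetric counterpart
with the factor $2\pi/e$. Applied to functions, it yields a sharp curvature
term which leads from Mahler's bound all the way to the Gaussian value
$(2\pi)^n$.
\par
We also obtain two-sided bounds for the small ball probabilities of an
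arbitrary Gaussian process. The classical bounds of Kuelbs and Li \cite{KL} and
Li and Linde \cite{LL} use metric entropy, and determine the logarithm of the
probability up to constant factors under regularity assumptions. Ours use
intrinsic volumes, need no regularity, and lose no factor in front of the
logarithm. For other links between intrinsic volumes and Gaussian processes see
\cite{Vi,Mo}.
\par
We do not reprove (\ref{mahler}). Proposition \ref{transfer} converts any
constant $c$ in (\ref{mahler}) into the dilation factor $2\pi/c$, and the
preprints \cite{O1,O2} enter only through the values $c=4$ and $c=e$. With
\cite{Ku} in their place, the lower bounds below hold with $4$ replaced by
$\pi$ and $e$ by $\pi/2$, that is, with the dilation factors $2$ and $4$.
\par
The proof applies (\ref{mahler}) to random sections of a high power of the
given set or function. The dimension of the sections is chosen with the help of
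the inequality behind the (B) theorem of Cordero-Erausquin, Fradelizi and
Maurey \cite{CFM}. That theorem, negative moments and random sections were
used for small ball estimates in \cite{LO,KV}. In the non-symmetric case we
intersect the power with a thin neighborhood of a subspace. This forces the
relevant measures to be centered and costs only a polynomial factor on the
polar side.

\vskip 4mm
We now fix the notation. The Euclidean norm is $\|\cdot\|$, and
$q(x)=\|x\|^2/2$. We write $\omega_k=|B_2^k|$, $\|\cdot\|_K$ for the gauge of
$K$, and $V_k$ for the $k$-th intrinsic volume. Convex functions are lower
semicontinuous and may take the value $+\infty$. We call a convex function $f$
on $\R^n$ \emph{admissible} if it is finite in a neighborhood of $0$. For such
$f$ and $t>0$ let
$$
G_f(t)=\inf_{\theta\in\R^n}\int e^{\langle\theta,x\rangle-f(x/t)}\,d\gamma_n(x),
\qquad
D(f)=(2\pi)^{-n/2}\int_{\R^n}e^{-(q+f)^*}.
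$$
The last integral is finite, because $(q+f)^*$ grows at least linearly. Since
$q(y)-(q+f)^*(y)=\inf_x\big(f(x)+q(x-y)\big)$, we also have
$$
D(f)=\int\exp\Big(\inf_x\big(f(x)+q(x-y)\big)\Big)\,d\gamma_n(y).
$$
For a closed, convex neighborhood $K$ of $0$ let $I_K$ be $0$ on $K$ and
$+\infty$ elsewhere, and put $D(K)=D(I_K)$. This is the integral in
(\ref{tau}). We have $G_{I_K}(t)\le\gamma_n(tK)$, with equality if $K$ is
symmetric. The Legendre transform of $q+I_K$ is the infimal convolution of $q$
and the support function of $K$, so that
\begin{equation}\label{infconv}
(q+I_K)^*(y)=\inf_{s\ge0}\Big(s+\frac12\dist(y,sK^\circ)^2\Big).
\end{equation}
\par
If $\gamma$ is a centered Gaussian measure on a separable Banach space, with
Cameron-Martin space $H$, we put
$$
d(x,K)=\inf\{\|h\|_H\ |\ h\in H,\ x-h\in K\}.
$$
For $\gamma=\gamma_n$ this is the Euclidean distance.

\section{The main theorems}

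\begin{thm}\label{curv}
Let $\psi$ be a convex function on $\R^n$ with $0<\int e^{-\psi}<\infty$.
Suppose that the probability density proportional to $e^{-\psi}$ has mean $0$
and covariance matrix $\Sigma$. Let $A$ be a positive semidefinite matrix such
that $\psi(x)-\frac12\langle Ax,x\rangle$ is convex. Then
$$
P(\psi)\ge e^n\Big(\frac{2\pi}{e}\Big)^{\tr A\Sigma}.
$$
If $\psi$ is even, then
$$
P(\psi)\ge 4^n\Big(\frac{\pi}{2}\Big)^{\tr A\Sigma}.
$$
In both inequalities, equality occurs for each of the values
$\tr A\Sigma=0,1,\dots,n$.
\end{thm}

\begin{thm}\label{gauss}
Let $\gamma$ be a centered Gaussian measure on a separable Banach space and let
$K$ be a closed, convex neighborhood of $0$. Then
$$
\Big(\int e^{d(x,K)^2/2}\,d\gamma(x)\Big)^{-1}\le\gamma\Big(\frac{2\pi}{e}K\Big).
$$
If $K$ is symmetric, then
$$
\gamma(K)\le\Big(\int e^{d(x,K)^2/2}\,d\gamma(x)\Big)^{-1}
\le\gamma\Big(\frac{\pi}{2}K\Big).
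$$
None of the dilation factors $2\pi/e$, $1$ and $\pi/2$ can be improved.
\end{thm}

The left hand inequality in the symmetric case is (\ref{tau}) and is included
for comparison. We state two consequences. The first is Theorem \ref{curv} for
convex bodies.

\begin{cor}\label{bodies}
Let $K\subset\R^n$ be a convex body with centroid $0$, and let $A$ be positive
semidefinite with $\|x\|_K^2-\langle Ax,x\rangle$ convex. Put
$\tau=\frac{n+2}{|K|}\int_K\langle Ax,x\rangle\,dx$. Then
$$
|K||K^\circ|\ge\Big(\frac{e}{2\pi}\Big)^{n-\tau}\omega_n^2 .
$$
If $K$ is symmetric, $e/2\pi$ can be replaced by $2/\pi$.
\end{cor}

For the second, let $T$ be a countable family of jointly Gaussian, centered
random variables, viewed as a subset of $L^2$. For $S=\co[T,-T]$ or
$S=\co[T,0]$, let $V_k(S)$ be the supremum of the corresponding intrinsic
volumes over the finite subfamilies of $T$. For $\varepsilon>0$ put
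$$
W_S(\varepsilon)=\sum_{k\ge0}\frac{k!\,V_k(S)}{(\sqrt{2\pi}\,\varepsilon)^k}\in[1,\infty].
$$

\begin{cor}\label{small}
If $S=\co[T,-T]$, then for all $\varepsilon>0$ and $0<\rho<1$
$$
(1-\rho)\,\PP\Big(\sup_{Z\in T}|Z|\le\rho\varepsilon\Big)
\le\frac1{W_S(\varepsilon)}
\le\PP\Big(\sup_{Z\in T}|Z|\le\frac\pi2\varepsilon\Big).
$$
If $S=\co[T,0]$, then
$1/W_S(\varepsilon)\le\PP\big(\sup_{Z\in T}Z\le\frac{2\pi}e\varepsilon\big)$.
\end{cor}

All of these statements are derived from the following proposition.

\begin{prop}\label{transfer}
Let $c>0$. Suppose that (\ref{mahler}) holds in every dimension for all convex
bodies with $0$ in the interior. Then every admissible $f$ on $\R^n$ satisfies
$$
G_f(1)\le\frac1{D(f)}\le G_f\Big(\frac{2\pi}{c}\Big).
$$
If (\ref{mahler}) is assumed only for symmetric bodies, the conclusion holds for
all even admissible $f$.
\end{prop}

The proof requires four lemmas. The first is from \cite{CFM}. We recall the
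argument, since we use it without any symmetry.

\begin{lemma}\label{cfm}\cite{CFM}
Let $X$ be a random vector in $\R^n$ with density proportional to $e^{-q-f}$,
where $f$ is convex. Then
$$
\Var\|X-\E X\|^2\le2\,\E\|X-\E X\|^2 .
$$
\end{lemma}

\noindent
{\bf Proof.}
The function $f$ is an almost everywhere limit of smooth, finite convex
functions with a common affine minorant. By dominated convergence we may
therefore assume that $f$ is smooth and finite. Let $h(x)=\|x-\E X\|^2$, so
that $\E\nabla h=0$, and let
$\mathcal Lu=\Delta u-\langle\nabla(q+f),\nabla u\rangle$. For
$u\in C_c^\infty(\R^n)$ put $v=\nabla u-\E\nabla u$. The law of $X$ satisfies
the Poincar\'e inequality with constant $1$. Together with Bochner's formula
this gives
$$
\E(\mathcal Lu)^2\ge\E\|\nabla^2u\|_{HS}^2+\E\|\nabla u\|^2\ge2\,\E\|v\|^2 .
$$
Also $\E(h\,\mathcal Lu)=-\E\langle\nabla h,\nabla u\rangle
=-\E\langle\nabla h,v\rangle$. Hence
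$$
2\,\E(h\,\mathcal Lu)-\E(\mathcal Lu)^2
\le-2\,\E\langle\nabla h,v\rangle-2\,\E\|v\|^2\le\frac12\E\|\nabla h\|^2=2\,\E h .
$$
The functions $\mathcal Lu$ are dense among the square integrable functions of
mean $0$ (see \cite{CFM}). So the supremum of the left hand side is $\Var h$.
$\Box$

\begin{lemma}\label{concave}
Let $f$ be admissible. The infimum defining $G_f(t)$ is attained at a unique
point $\theta(t)$, which depends continuously on $t$. It is characterized by the
condition that the random vector $X_t$ with density proportional to
$e^{\langle\theta(t),x\rangle-f(x/t)-q(x)}$ has mean $0$. For all $t,t_0>0$
\begin{equation}\label{tangent}
G_f(t)\le\Big(\frac t{t_0}\Big)^{n-\E\|X_{t_0}\|^2}G_f(t_0).
\end{equation}
\end{lemma}

\noindent
{\bf Proof.}
The function
$$
\Phi(s,\eta)=\log\int_{\R^n}\exp\big(\langle\eta,x\rangle-f(x)-e^{2s}q(x)\big)\,dx
$$
is smooth on $\R\times\R^n$. Its Hessian in $\eta$ is a covariance matrix and is
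positive definite. As $f$ is bounded near $0$, $\Phi(s,\eta)\to\infty$ when
$\|\eta\|\to\infty$. So there is a unique minimizer $\eta(s)$, and it is smooth
by the implicit function theorem. With $t=e^s$, a change of variables gives
$\theta(t)=\eta(s)/t$ and
$$
\ell(s):=\log G_f(e^s)=ns-\frac n2\log(2\pi)+\Phi(s,\eta(s)).
$$
The equation $\Phi_\eta=0$ says that $\E X_t=0$. Differentiating, we get
$\ell'(s)=n-\E\|X_t\|^2$ and
$$
\ell''(s)=\Phi_{ss}-\langle\Phi_{\eta\eta}^{-1}\Phi_{s\eta},\Phi_{s\eta}\rangle
\le\Phi_{ss}=\Var\|X_t\|^2-2\,\E\|X_t\|^2 .
$$
By Lemma \ref{cfm}, $\ell$ is concave. It therefore lies below its tangent at
$\log t_0$, which is (\ref{tangent}).
$\Box$
\vskip 4mm

The next lemma is the only place where (\ref{mahler}) is used. We need two
classical formulas for a compact, convex set $S\subset\R^N$. Kubota's formula
\cite{Sch} is
\begin{equation}\label{kubota}
V_k(S)=\binom Nk\frac{\omega_N}{\omega_k\omega_{N-k}}\,\E_F|P_FS| ,
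\end{equation}
where $P_F$ is the orthogonal projection onto a uniformly distributed
$k$-dimensional subspace $F$. Hadwiger's formula \cite{Ha} is
\begin{equation}\label{wills}
(2\pi)^{-N/2}\int_{\R^N}e^{-\dist(y,S)^2/2}\,dy=\sum_{k=0}^N(2\pi)^{-k/2}V_k(S).
\end{equation}

\begin{lemma}\label{sections}
Let $L\subset\R^N$ be a convex body with $0$ in its interior and let $1\le k<N$.
Suppose that all sections of $L$ by $k$-dimensional subspaces satisfy
(\ref{mahler}). Then
$$
D(L)\int\|x\|_L^{-k}\,d\gamma_N(x)\ge\frac1{e(N+1)^2}\Big(\frac c{2\pi}\Big)^k .
$$
\end{lemma}

\noindent
{\bf Proof.}
We take $s=k+1$ in (\ref{infconv}) and keep one term of (\ref{wills}). With
(\ref{stirling}) this gives
\begin{equation}\label{one}
D(L)\ge e^{-k-1}(k+1)^k(2\pi)^{-k/2}V_k(L^\circ)
\ge\frac{k!}{e(N+1)}(2\pi)^{-k/2}V_k(L^\circ).
\end{equation}
The mean of $\|u\|_L^{-k}$ over the unit sphere equals $\E_F|L\cap F|/\omega_k$.
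Thus, in polar coordinates,
\begin{equation}\label{two}
\int\|x\|_L^{-k}\,d\gamma_N(x)
=(2\pi)^{-k/2}\frac N{N-k}\,\frac{\omega_N}{\omega_k\omega_{N-k}}\,\E_F|L\cap F| .
\end{equation}
The polar of $L\cap F$ in $F$ is $P_FL^\circ$. By the Cauchy-Schwarz inequality
and (\ref{mahler}),
$$
\E_F|L\cap F|\ \E_F|P_FL^\circ|\ge\frac{c^k}{k!}.
$$
Put $b_j=j!\,\omega_j^2/(2\pi)^j$. Multiplying (\ref{one}) and (\ref{two}) and
using (\ref{kubota}), we obtain
$$
D(L)\int\|x\|_L^{-k}\,d\gamma_N(x)
\ge\frac1{e(N+1)}\,\frac{b_N}{b_kb_{N-k}}\Big(\frac c{2\pi}\Big)^k .
$$
We have $b_0=1$, $b_1=2/\pi$ and $b_{j+2}=\frac{j+1}{j+2}b_j$. By induction,
\begin{equation}\label{bj}
\frac1{j+1}\le b_j\le1 ,
\end{equation}
and the lemma follows.
$\Box$
\vskip 4mm

We call an admissible $f$ on $\R^n$ \emph{normalized} if $f\ge0=f(0)$ and
$f=+\infty$ outside some ball $RB_2^n$. For such $f$, for $a>0$ and $m\ge1$, let
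$$
L_m=\Big\{(x_1,\dots,x_m)\in(\R^n)^m\ \Big|\ \sum_{j=1}^mf(x_j)\le ma,\quad
\Big\|\sum_{j=1}^mx_j\Big\|\le1\Big\}.
$$
This is a convex body in $\R^{nm}$ with $0$ in its interior. It is symmetric if
$f$ is even.

\begin{lemma}\label{power}
Let $f$ be normalized and $\delta>0$. There are $a>0$ and $B_1>0$ such that for
all $m\ge1$
$$
D(L_m)\le B_1m^n\big(e^{\delta-a}D(f)\big)^m .
$$
\end{lemma}

\noindent
{\bf Proof.}
For $\lambda\ge0$ let
$$
u_\lambda(y)=\sup\{\langle x,y\rangle-q(x)-\lambda f(x)\ |\ f(x)<\infty\}.
$$
This function is convex in $(\lambda,y)$, nonincreasing in $\lambda$, and
$R$-Lipschitz in $y$. For $\lambda>0$ we have
$D(\lambda f)=(2\pi)^{-n/2}\int e^{-u_\lambda}$. So $D(\lambda f)$ is
nondecreasing in $\lambda$, and it is log-concave by Pr\'ekopa's theorem
\cite{Pr}. Hence there is $a_0\ge0$ with
\begin{equation}\label{support}
D(\lambda f)\le e^{a_0(\lambda-1)}D(f)\qquad\text{for all }\lambda>0 .
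\end{equation}
We put $a=a_0+\delta$.
\par
Fix $y=(y_1,\dots,y_m)$ and let
$U(y)=(q+I_{L_m})^*(y)=\max_{x\in L_m}(\langle x,y\rangle-q(x))$. Both
constraints defining $L_m$ are strict at $x=0$. By Lagrange duality there are
$\lambda\ge0$ and $\theta_0\in\R^n$ such that
$$
U(y)=\sum_{j=1}^mu_\lambda(y_j-\theta_0)+\lambda ma+\|\theta_0\| .
$$
Choose an integer $i\ge1$ with $(i-1)/m\le\lambda\le i/m$. For every $\theta$
with $\|\theta-\theta_0\|\le1/m$ we then have
$$
U(y)\ge\sum_{j=1}^mu_{i/m}(y_j-\theta)+ia+\|\theta\|-(a+R+1).
$$
These $\theta$ fill a ball of volume $\omega_nm^{-n}$. Therefore, for every $y$,
$$
e^{-U(y)}\le\frac{e^{a+R+1}m^n}{\omega_n}\sum_{i=1}^\infty e^{-ia}
\int_{\R^n}e^{-\|\theta\|}\prod_{j=1}^me^{-u_{i/m}(y_j-\theta)}\,d\theta .
$$
We integrate over $y$. The integral of the product does not depend on $\theta$.
With a constant $B$ independent of $m$, and by (\ref{support}), we get
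$$
D(L_m)\le Bm^n\sum_{i=1}^\infty e^{-ia}D\Big(\frac imf\Big)^m
\le Bm^n\big(e^{-a_0}D(f)\big)^m\sum_{i=1}^\infty e^{-i\delta}.
$$
As $-a_0=\delta-a$, this is the assertion.
$\Box$
\vskip 5mm

\noindent
{\bf Proof of Proposition \ref{transfer}.}
\vskip 2mm
\noindent
Adding a linear function to $f$ changes neither $G_f$ nor $D(f)$, and adding a
constant does not change their product. For the left hand inequality we may
thus assume that $\theta(1)=0$. Then $e^{-q-f}$ has barycenter $0$ and
$G_f(1)D(f)=(2\pi)^{-n}P(q+f)\le1$ by (\ref{santalo}).
\par
We turn to the right hand inequality and put $C=2\pi/c$. After subtracting an
affine function supporting $f$ at $0$, we have $f\ge0=f(0)$. If $f$ is even, we
subtract only a constant. For $f_R=f+I_{RB_2^n}$ we have $G_{f_R}\le G_f$.
Moreover $(q+f_R)^*$ increases to $(q+f)^*$ as $R\to\infty$, so that
$D(f_R)\to D(f)$. It is therefore enough to treat normalized $f$.
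\par
Let
$$
\kappa=n-\E\|X_C\|^2,\qquad\Lambda=C^{-\kappa}G_f(C).
$$
By Lemma \ref{concave},
\begin{equation}\label{powerbound}
G_f(t)\le\Lambda t^\kappa\qquad\text{for all }t>0 .
\end{equation}
Clearly $\kappa<n$. We claim that $\kappa>0$. For small $r>0$ we have
$$
G_f(t)\ge\exp\Big(-\sup_{rB_2^n}f\Big)\,\gamma_n(trB_2^n).
$$
Since $f$ is continuous at $0$, this shows that
$\liminf_{t\to\infty}G_f(t)\ge1$. If $\kappa\le0$, then (\ref{powerbound}) would
give $G_f(t)\le G_f(C)\le\gamma_n(CRB_2^n)<1$ for all $t\ge C$. This proves the
claim.
\par
Fix $\delta>0$ and let $a$ be as in Lemma \ref{power}. Choose $0<t_1\le1\le t_2$
with
$$
\omega_nR^nt_1^{\,n-\kappa}\le\Lambda,\qquad t_2^{-\kappa}\le\Lambda,
$$
and let $B_2=\max\{e^{t\|\theta(t)\|}\ |\ t_1\le t\le t_2\}$. None of these
numbers depends on $m$. We show that
\begin{equation}\label{smallball}
\gamma_{nm}(tL_m)\le B_2\big(e^a\Lambda t^\kappa\big)^m
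\qquad\text{for }0<t\le t_2 .
\end{equation}
For $t\le t_1$ the left hand side is at most
$(\omega_nR^nt^n)^m\le(\Lambda t^\kappa)^m$. For $t_1\le t\le t_2$, every point
$(x_1,\dots,x_m)$ of $tL_m$ satisfies
$$
ma+t\|\theta(t)\|+\sum_{j=1}^m\big(\langle\theta(t),x_j\rangle-f(x_j/t)\big)\ge0 .
$$
Hence $\gamma_{nm}(tL_m)\le B_2e^{ma}G_f(t)^m$, and (\ref{smallball}) follows
from (\ref{powerbound}). Here the constraint on $\sum x_j$ has allowed us to use
a different $\theta(t)$ at each scale $t$.
\par
Let $k=\lfloor\kappa m\rfloor-1$. Then $1\le\kappa m-k<2$, and $1\le k<nm$ for
large $m$. We split the following integral at $t_2$ and use (\ref{smallball}):
\begin{align*}
\int\|x\|_{L_m}^{-k}\,d\gamma_{nm}(x)
&=\int_0^\infty kt^{-k-1}\gamma_{nm}(tL_m)\,dt\\
&\le kB_2t_2^2\,(e^a\Lambda)^m+t_2^{-k}
\ \le\ (kB_2+1)\,t_2^2\,(e^a\Lambda)^m .
\end{align*}
Lemma \ref{sections} applies to $L_m$, because its sections are symmetric when
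$f$ is even. Together with Lemma \ref{power} it yields
$$
\frac{C^{-k}}{e(nm+1)^2}\le B_1m^n(kB_2+1)\,t_2^2\,\big(e^\delta\Lambda D(f)\big)^m .
$$
We take $m$-th roots and let $m\to\infty$. Since $k/m\to\kappa$, we get
$C^{-\kappa}\le e^\delta\Lambda D(f)$, that is, $1\le e^\delta G_f(C)D(f)$.
Finally we let $\delta\to0$.
$\Box$
\vskip 5mm

From now on $c=e$ in the general case, $c=4$ in the symmetric case, and
$C=2\pi/c$.
\vskip 4mm

\noindent
{\bf Proof of Theorem \ref{curv}.}
\vskip 2mm
\noindent
Suppose first that $A$ is invertible. A linear change of variables preserves
$P(\psi)$ and $\tr A\Sigma$, so we may assume that $A$ is the identity. The
barycenter lies in the interior of the domain of $\psi$. Thus $f=\psi-q$ is
admissible, $\theta(1)=0$ and $\E\|X_1\|^2=\tr\Sigma$. By Proposition
\ref{transfer} and (\ref{tangent}),
$$
1\le G_f(C)D(f)\le C^{\,n-\tr\Sigma}G_f(1)D(f)=C^{\,n-\tr\Sigma}(2\pi)^{-n}P(\psi).
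$$
This says that $P(\psi)\ge c^nC^{\tr\Sigma}$.
\par
For general $A$ let
$\psi_\varepsilon=\psi+\varepsilon q-\langle\theta_\varepsilon,\cdot\rangle$,
where $\theta_\varepsilon$ minimizes
$\theta\mapsto\int e^{\langle\theta,\cdot\rangle-\psi-\varepsilon q}$. Then
$e^{-\psi_\varepsilon}$ has barycenter $0$, and it is even if $\psi$ is. As
$e^{-\psi}$ decays exponentially, these convex functions of $\theta$ converge
uniformly near $0$ when $\varepsilon\to0$. The limit has a strict minimum at
$0$, so $\theta_\varepsilon\to0$. By dominated convergence, the integral and the
covariance of $e^{-\psi_\varepsilon}$ tend to those of $e^{-\psi}$. Also
$(\psi+\varepsilon q)^*$ increases to $\psi^*$, so that
$$
\int e^{-\psi_\varepsilon^*}=\int e^{-(\psi+\varepsilon q)^*}\longrightarrow\int e^{-\psi^*}.
$$
It remains to apply the first case to $\psi_\varepsilon$ and
$A+\varepsilon\,\mathrm{Id}$.
\par
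For equality, let $A$ be the projection onto the first $j$ coordinates and
$$
\psi(x)=\frac12\sum_{i\le j}x_i^2+\sum_{i>j}\varphi(x_i).
$$
In the even case take $\varphi(t)=|t|$. In the general case take
$\varphi(t)=t$ for $t\ge-1$ and $\varphi(t)=+\infty$ otherwise. Then
$P(\varphi)=c$, $\tr A\Sigma=j$ and $P(\psi)=(2\pi)^jc^{n-j}$.
$\Box$
\vskip 5mm

\noindent
{\bf Proof of Theorem \ref{gauss}.}
\vskip 2mm
\noindent
For $\gamma=\gamma_n$ the inequalities are Proposition \ref{transfer} with
$f=I_K$.
\par
In general, by separability, there are continuous linear functionals $\ell_i$
with $K=\bigcap_{i\ge1}\{\ell_i\le1\}$. Let $K_j=\bigcap_{i\le j}\{\ell_i\le1\}$,
with $|\ell_i|$ in place of $\ell_i$ if $K$ is symmetric. Choose linear
combinations $\xi_1,\dots,\xi_r$ of $\ell_1,\dots,\ell_j$ that form an
orthonormal basis of their span in $L^2(\gamma)$. The map
$\xi=(\xi_1,\dots,\xi_r)$ sends $\gamma$ to $\gamma_r$ and the unit ball of $H$
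onto $B_2^r$. There are $v_i\in\R^r$ such that $\ell_i=\langle v_i,\xi\rangle$
almost everywhere, and hence everywhere on $H$. Let $K_j'\subset\R^r$ be defined
by the $v_i$ as $K_j$ is by the $\ell_i$. Then $\gamma(tK_j)=\gamma_r(tK_j')$,
and $d(x,K_j)=\dist(\xi(x),K_j')$ almost everywhere. So the inequalities hold
for $K_j$.
\par
As $j\to\infty$, $\gamma(tK_j)$ decreases to $\gamma(tK)$, and $d(x,K_j)$
increases to some $\rho\le d(x,K)$. If $\rho<\infty$, choose $h_j\in H$ with
$x-h_j\in K_j$ and $\|h_j\|_H\le\rho+1/j$. A weak limit point $h$ satisfies
$x-h\in K$ and $\|h\|_H\le\rho$. Thus $\rho=d(x,K)$, and monotone convergence
gives the inequalities for $K$.
\par
To see that the factors are optimal, let $K\subset RB_2^n$ be a convex body with
$0$ in its interior. Then
$$
\varepsilon\|y\|_{K^\circ}-\frac{\varepsilon^2R^2}2\le(q+I_{\varepsilon K})^*(y)
\le\varepsilon\|y\|_{K^\circ},
$$
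and consequently
$$
\lim_{\varepsilon\to0}\gamma_n(t\varepsilon K)\,D(\varepsilon K)
=\Big(\frac t{2\pi}\Big)^nn!\,|K||K^\circ| .
$$
For $K=[-1,1]$ the limit is less than $1$ if $t<\pi/2$. For a simplex with
centroid $0$ we have $n!\,|K||K^\circ|=(n+1)^{n+1}/n!=e^{n+o(n)}$, so the limit
is less than $1$ if $t<2\pi/e$ and $n$ is large. For $K=B_2^n$ the limit is
$t^nb_n$. By (\ref{bj}) this exceeds $1$ if $t>1$ and $n$ is large.
$\Box$
\vskip 5mm

\noindent
{\bf Proof of Corollary \ref{bodies}.}
Let $\psi=\frac12\|\cdot\|_K^2$. Then $\psi^*=\frac12\|\cdot\|_{K^\circ}^2$.
Integration over the level sets shows that $e^{-\psi}$ has barycenter $0$, that
$\tr A\Sigma=\tau$, and that $P(\psi)=(2\pi)^n|K||K^\circ|/\omega_n^2$. Now apply
Theorem \ref{curv}.
$\Box$
\vskip 5mm

\noindent
{\bf Proof of Corollary \ref{small}.}
By monotone convergence we may assume that $T$ is finite, and we identify its
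span in $L^2$ with $\R^n$. In either case the probability that the supremum is
at most $\varepsilon$ equals $\gamma_n(\varepsilon S^\circ)$. As $0\in S$, the
function $w(y,s)=\exp(-\dist(y,sS)^2/2)$ is nondecreasing in $s$. Therefore
$$
\sup_{s\ge0}e^{-\varepsilon s}w(y,s)
\le\int_0^\infty\varepsilon e^{-\varepsilon s}w(y,s)\,ds
\le\frac1{1-\rho}\,\sup_{s\ge0}e^{-\rho\varepsilon s}w(y,s).
$$
We integrate over $y$ and use (\ref{infconv}) and (\ref{wills}). This gives
$$
D(\varepsilon S^\circ)\le W_S(\varepsilon)\le\frac{D(\rho\varepsilon S^\circ)}{1-\rho},
$$
and Theorem \ref{gauss} completes the proof.
$\Box$
\vskip 5mm

\noindent
{\bf Remark}. Theorem \ref{curv} assumes a lower bound on the Hessian at every
point, although the bound may be degenerate. It therefore does not contain the
one-point criterion of \cite{RSW}. We have not classified its cases of equality.
Corollary \ref{bodies} is exact for ellipsoids. For $A=0$ it is weaker than
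Mahler's bound for bodies by a factor of order $\sqrt n$ in the symmetric case
and of order $n$ in general. It is stronger as soon as $\tau$ exceeds a fixed
multiple of $\log(n+1)$.

\end{document}
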